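\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cH}{{\cal H}}
\newcommand{\cO}{{\cal P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}

\title{\bf Resummed Unruh-DeWitt detector response for massless and light complex scalar fields in de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
A comoving detector coupled to $g\mu\,\phi^\dagger\phi$, with $\phi$ a massless minimally coupled complex scalar in $(3+1)$-dimensional de Sitter spacetime, has a leading order response that grows with time. We obtain this response in closed form, without any counterterm, and then resum the growth to all orders in $gt$. For a detector of finite size and any Gaussian Hadamard state, we prove that up to times of order $1/g$ the dressed level of the detector and the local value of the field follow an explicit Markov process, with error $O(g)$. The field diffuses under the force exerted by the detector, while the detector jumps between field dependent levels. If the monopole operator $\mu$ is positive, this process relaxes to an explicit equilibrium, in general different from the Gibbons-Hawking state of the free detector. If $\mu$ has a negative eigenvalue, the field runs away exponentially, and the standard two level detector ends with equal populations whatever its gap. For a nearly massless field we find the critical mass separating the two behaviours.
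\end{abstract}

\tableofcontents

\section{Introduction}

The Unruh-DeWitt detector probes a quantum field through the transitions of a small system carried along a worldline~\cite{BD}. Its response function is the transition rate at the lowest order in the coupling. It therefore describes the detector only while the accumulated transition probability is small.

In de Sitter spacetime, a comoving detector coupled linearly to a scalar has a thermal response at the temperature $H/2\pi$. This holds even for a massless minimally coupled field, which has no de Sitter invariant Fock vacuum~\cite{Allen,GP}. Kaplanek and Burgess resummed the linear problem for massive and light fields, and found relaxation to the thermal state~\cite{KB}. For the exactly massless field, a recent study computes a second order decoherence coefficient and leaves the full time evolution open~\cite{KK}.

For a complex scalar, the simplest coupling that respects the $U(1)$ symmetry is $g\mu\,\phi^\dagger\phi$. Ali, Bhattacharya and Lochan~\cite{ABL} computed the leading order response to it. In the massless minimal case they used a divergent counterterm and arrived at a combination of series and integrals. Their result contains a term growing linearly with the cosmological time, which signals the failure of perturbation theory. The model was later applied to entanglement harvesting, again at the leading order~\cite{KSB}. We know of no treatment that follows it past this failure.

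In this work we give such a treatment. The weak coupling theorems of Davies and Spohn~\cite{Davies,DS} do not apply, since they require integrable bath correlations, whereas here the correlations grow. Moreover $\phi^\dagger\phi$ is typically of order $t$. Thus at $t\sim1/g$, when transitions become likely, the interaction is as large as the level spacing, and the reaction of the detector on the field is also of order one. We shall keep all of these effects. In terms of $s=gt$ and $x=\sqrt g\,(\phi_1,\phi_2)$, where $\phi=(\phi_1+i\phi_2)/\sqrt2$, the field obeys
\[
dx=-\frac{H^2}{4\pi}\nabla E_n\,ds+\frac{H^{3/2}}{2\pi}\,dB_s .
\]
Here $B$ is a planar Brownian motion and $E_n$ is the occupied eigenvalue of $H_0+\frac12|x|^2\mu$, with $H_0$ the free Hamiltonian of the detector. The label $n$ jumps at explicit rates. The precise statement, with its error bound, is Eq.~\eqref{main}.

Several ingredients are borrowed. The Langevin description of a light scalar is Starobinsky's~\cite{Star}, and Mirbabayi derived it in the static patch for a self interacting field~\cite{Mir}. Models combining slow classical motion with dissipative quantum transitions are used in chemical physics, e.g.~\cite{AR}. Our proof combines the pull-through formula of constructive field theory~\cite{Fro} with the perturbed test function method~\cite{PSV}.

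The paper is arranged as follows. Section~\ref{setup} defines the model and Section~\ref{lead} gives the leading order response. Section~\ref{all} proves the resummation, and Section~\ref{cons} finds its early and late time behaviour. Section~\ref{light} treats a nearly massless field. We conclude in Section~\ref{disc}.

\section{The setup}\label{setup}

We set $\hbar=c=H=1$, so that the metric is $-dt^2+a^2d\vec x^{\,2}$ with $a=e^t=-1/\eta$. The detector sits at $\vec x=0$. The Wightman function used in~\cite{GP,ABL} for each real component $\phi_a$, $a=1,2$, is
\begin{equation}\label{G0}
G_0=\frac1{4\pi^2}\left[\frac1y-\frac12\ln y+\frac{t+t'}2+\ln2-\frac14\right].
\end{equation}
On the worldline, $y=-4\sinh^2\frac12(u-i0)$ with $u=t-t'$. Since the infrared part of the state is not unique, we allow the two components to be independent copies of any Gaussian Hadamard state with zero mean, for instance those of~\cite{AF}. The Wightman function is then $G_0+v$, where $v$ is smooth, real and symmetric, and solves the wave equation in both arguments.

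Beyond the leading order we must give the detector a size. We average $\phi_a$ over a slice of constant static time, with a smooth, non-negative, normalised radial profile supported inside the horizon $r=1$. With $r=\tanh r_*$, the regular $s$-wave of frequency $\omega$ has the radial dependence
\[
\frac{\cos\omega r_*+(\omega/r)\sin\omega r_*}{1+\omega^2}=\frac1{2\sinh r_*}\int_{-r_*}^{r_*}d\tau\,\cosh\tau\;e^{-i\omega\tau}.
\]
The spatial average is therefore the same as an average along the worldline,
\begin{equation}\label{smear}
\Phi_a(t)=\int d\tau\,j(\tau)\,\phi_a(t+\tau,\vec0),
\end{equation}
where $j\ge0$ is smooth, even and compactly supported, and $\int j=1$. We take Eq.~\eqref{smear} as the definition of the probed field and write $W(t,t')=\langle\Phi_1(t)\Phi_1(t')\rangle$. The Fourier transform $\hat\jmath$ is real, even, entire and rapidly decreasing.

The detector has finitely many levels, and $H_0$ and $\mu$ are Hermitian matrices. In the interaction picture of the field alone, the Hamiltonian for $t\ge0$ is
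\begin{equation}\label{ham}
\cH(t)=H_0+g\chi(gt)\,\mu\left[\Phi^\dagger\Phi(t)-2D\zeta t-b(t)\right],\qquad D=\frac1{8\pi^2}.
\end{equation}
Here $0<g\le1$, any sign being absorbed in $\mu$. The switching function $\chi$ is smooth and real, and $b(t)=b_\infty+O(e^{-t})$ is smooth and real. A state independent subtraction corresponds to $\zeta=0$ with constant $b$. The normal ordering of~\cite{HMK,ABL} subtracts $W(t,t)$ and corresponds to $\zeta=1$, as Eq.~\eqref{W} below shows. We treat both. The initial state is $\Psi_0=|d\rangle\otimes\Omega$, with $|d\rangle$ any unit vector of the detector and $\Omega$ the state of the field.

Let $\ve=\sqrt g$ and $X_a=\ve\Phi_a$. For $x\in\mathbb R^2$ define
\begin{equation}
z(x,s)=\chi(s)\left(\tfrac12|x|^2-2D\zeta s\right),\qquad h(x,s)=H_0+z\mu,
\end{equation}
so that $\cH(t)=h(X(t),gt)-g\chi b\,\mu$.

We assume that $\mu$, and $H_0+z\mu$ for every real $z$, have non-degenerate spectra. For two levels this just means $[H_0,\mu]\neq0$. Let $E_0(z)<E_1(z)<\dots$ be the eigenvalues of $H_0+z\mu$ and $\Pi_n(z)$ their projectors. We call these the dressed levels, and write $\omega_{mn}=E_m-E_n$ and $\mu_{mn}$ for the matrix elements of $\mu$ between them. Both $E_n$ and $\Pi_n$ are analytic in $z$, and $E_n/z$ and $\Pi_n$ are analytic in $1/z$ near $\pm\infty$. Hence, for $m\ne n$,
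\begin{equation}\label{asy}
|\omega_{mn}|\ge c\,(1+|z|),\qquad |\mu_{mn}|\le\frac{C}{1+|z|},\qquad E_n'(z)=\mu_n+O(z^{-2})\quad(z\to+\infty),
\end{equation}
where $\mu_0<\mu_1<\dots$ are the eigenvalues of $\mu$.

\section{Response functions at the leading order}\label{lead}

Following~\cite{ABL}, we first take a pointlike, normal ordered coupling. The response per unit $t_+=(t+t')/2$ at a gap $E\neq0$ is the Fourier transform $\int du\,e^{-iEu}G_0^2$ at fixed $t_+$.

All the terms of $G_0$ are boundary values of functions analytic in $-2\pi<\im u<0$, so their products are well defined distributions. Moving the contour to $\im u=-\pi$, where $y=4\cosh^2(\re u/2)$, gives a beta integral,
\begin{equation}\label{master}
\int du\,e^{-iEu}y^{-\sigma}=e^{-\pi E}\,\frac{\Gamma(\sigma+iE)\Gamma(\sigma-iE)}{\Gamma(2\sigma)},\qquad\sigma>0 .
\end{equation}
Logarithms are produced by derivatives in $\sigma$, taken at $\sigma=1$ or as $\sigma\to0^+$. Put $\Sigma(E)=\gamma+\re\psi(1+iE)$, with $\psi$ the digamma function and $\gamma$ Euler's constant. Omitting the common factor $(e^{2\pi E}-1)^{-1}$, the transforms are
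\[
\frac1y\to2\pi E,\quad\ \frac1{y^2}\to\frac{\pi E(1+E^2)}3,\quad\ -\ln y\to\frac{4\pi}E,\quad\ -\frac{\ln y}y\to4\pi E(\Sigma-1),\quad\ \ln^2y\to\frac{16\pi\Sigma}E .
\]
The first and third reproduce the linear response of~\cite{GP},
\begin{equation}\label{rho}
\rho(E)=\frac1{2\pi}\,\frac{E+1/E}{e^{2\pi E}-1}.
\end{equation}
Squaring Eq.~\eqref{G0} and collecting terms, we find
\begin{equation}\label{closed}
\frac{d{\cal F}}{dt_+}=\frac{\rho(E)}{2\pi^2}\left[t_++\ln2-\frac14+\Sigma(E)\right]+\frac{E(E^2-11)}{48\pi^3\,(e^{2\pi E}-1)} .
\end{equation}

No divergence has appeared. Those found in~\cite{ABL} arise when the boundary value is split into half line integrals which do not exist separately. Equation~\eqref{closed} also corrects two finite terms there. With $p=2E$, the conformal piece $1/y^2$ gives $p(p^2+4)$ rather than $p^3$, and the growing term carries $1+4/p^2$ rather than $1+8/p^2$.

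\section{The massless minimal complex scalar to all orders}\label{all}

We now return to Eq.~\eqref{ham}. Fix $S>0$ and let all times lie in $[0,S/g]$. Constants may depend on $S$, on the model and on the observables considered, but never on $g$ or on the times.

\subsection{Correlations along the worldline}

Although $W$ grows, its derivative in the later time decays, and this is the property we shall exploit. Consider first $v$. If $\phi$ solves $\phi''-2\phi'/\eta-\nabla^2\phi=0$, then $\phi'/\eta$ solves the flat wave equation, and so extends smoothly to $\eta=0$. Applying this in both arguments, $\eta^{-1}\partial_\eta v$ is bounded on the late part of the worldline. Since $\partial_t=-\eta\partial_\eta$ there, the smeared kernel $v_j$ obeys $\partial_tv_j=O(e^{-2t})$, uniformly in $t'\ge0$. Thus
\begin{equation}\label{W}
W(t,t')=w(t-t')+D(t+t')+v_j(t,t'),
\end{equation}
with $v_j$ bounded, $w$ smooth and $w(-u)=\overline{w(u)}$. As $u\to+\infty$, Eq.~\eqref{G0} gives
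\[
w(u)=-Du+\text{real constant}-\frac i{8\pi}+O(e^{-u}),
\]
and this may be differentiated. In particular $\im W$ is bounded. Defining $k=w'+D$, we have
\begin{equation}\label{kappa}
\kappa(t,t'):=\partial_tW(t,t')=k(t-t')+O(e^{-2t}),\qquad k(-u)=2D-\overline{k(u)},
\end{equation}
and $k(u)=O(e^{-u})$ for $u\ge0$. So $\kappa$ is bounded, and $|\kappa(t,t')|\le Ce^{-(t-t')}$ for $t'\le t$.

Let $K(\omega)=\int_0^\infty du\,e^{-i\omega u}k(u)$. For $\omega\ne0$ the Fourier transform of $w$ is $\rho_j=\hat\jmath^{\,2}\rho$, and that of $k$ is $i\omega\rho_j$. By Eq.~\eqref{kappa} the latter also equals $K-\overline K+2iD/\omega$. Using in addition that $w(0)$ is real, we obtain
\begin{equation}\label{ids}
\re k(0)=D,\qquad -2\im K(0)=M:=\frac1{4\pi},\qquad \frac{2D}{\omega^2}+\frac{2\im K(\omega)}\omega=\rho_j(\omega).
\end{equation}

\subsection{Bounds uniform in the coupling}

A Gaussian state is the vacuum of a Fock representation, and we work on the domain of all powers of its number operator ${\cal N}$. Since $\cH$ is quadratic in the field, $\cH$ and $[{\cal N},\cH]$ are bounded relative to ${\cal N}+1$, and similarly for the iterated commutators. The standard construction by truncation of ${\cal N}$ then gives a unitary propagator $U(t,t')$ which preserves this domain. Put $\Psi_t=U(t,0)\Psi_0$.

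Let $\cO$ be the class of smooth, matrix valued functions $F(x,s)$ on $\mathbb R^2\times[0,S]$ whose derivatives of each order are bounded by a polynomial in $x$. It contains $h$, $E_n$, $\Pi_n$ and $1/\omega_{mn}$. We write
\[
F_t=F(X(t),gt),\qquad\langle F\rangle_t=\langle\Psi_t,F_t\Psi_t\rangle .
\]
By a \emph{word} we mean a vector obtained by applying to $\Psi_0$ a fixed finite number of propagators and operators $F_t$, at arbitrary times. We claim that every word has norm $O(1)$, with a bound involving only finitely many weighted suprema of the $F$'s and their derivatives.

To see this, let $\|\Psi\|_p$ be the supremum of $\|P\Psi\|$ over all products $P=X_{a_1}(t_1)\cdots X_{a_l}(t_l)$ with $0\le l\le p$. There are three points to check.
\begin{enumerate}
\item We have $\|\Psi_0\|_p=O(1)$ by Wick's theorem, because $gW(t,t)=O(1)$.
\item Since $[X_a(t_i),\cH(\sigma)]=2ig\im W(t_i,\sigma)\,\chi\mu X_a(\sigma)$, and $\mu$ commutes with the field, we have $\|[P,\cH(\sigma)]\Psi\|\le Cpg\|\Psi\|_p$. Duhamel's formula and Gronwall's inequality then give $\|U(t,t')\Psi\|_p\le e^{CpS}\|\Psi\|_p$.
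\item Moving $X_a(t_i)$ through $F_t$ produces $(\partial_aF)_t$ times a bounded number. Polynomial boundedness therefore gives $\|F_t\Psi\|_p\le C\|\Psi\|_{p'}$ for some $p'$.
\end{enumerate}
Applying these in succession proves the claim.

\subsection{Elimination of the memory}

Let $A_a(t)$ be the annihilation part of $\dot\Phi_a(t)$. Then $A_a\Psi_0=0$ and $[A_a(t),\Phi_b(t')]=\delta_{ab}\kappa(t,t')$. With repeated indices $a$ summed, and $\Delta=\partial_a\partial_a$, we have the exact identities
\begin{align}
[A_a(\sigma),F_t]&=\ve\,\kappa(\sigma,t)\,(\partial_aF)_t,\label{c1}\\
[A_a(\sigma),U(t,t')]&=-i\ve\int_{t'}^td\tau\,\kappa(\sigma,\tau)\,U(t,\tau)(\partial_ah)_\tau U(\tau,t'),\label{c2}\\
\frac{dF_t}{dt}&=\ve\left[A_a^\dagger(t)(\partial_aF)_t+(\partial_aF)_tA_a(t)\right]+g\left(\partial_sF+\re\kappa(t,t)\,\Delta F\right)_t.\label{c3}
\end{align}
The second is Duhamel's formula. The third follows by differentiating the normal ordered form of $e^{iq\cdot X(t)}$, and extends to $\cO$ by Fourier superposition and approximation. Equation~\eqref{c2} gives the pull-through formula
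\begin{equation}\label{pull}
A_a(\sigma)\Psi_t=-i\ve\int_0^tdt'\,\kappa(\sigma,t')\,U(t,t')(\partial_ah)_{t'}\Psi_{t'} .
\end{equation}
For $\sigma\le t$ we have $\int_0^t|\kappa(\sigma,t')|dt'\le C(1+t-\sigma)$. Equations~\eqref{c1}, \eqref{c2} and \eqref{pull}, together with the bound on words, thus yield for $G\in\cO$
\begin{equation}\label{small}
\|G_\sigma A_a(\sigma)\Psi_\sigma\|\le C\ve,\qquad\|A_a(\sigma)U(\sigma,t)G_t\Psi_t\|\le C\ve\,(1+t-\sigma).
\end{equation}

We next remove the memory from Eq.~\eqref{pull}. Let $Y_a(u)=e^{-iuh}\,\partial_ah\,e^{iuh}$. It lies in $\cO$, with bounds growing polynomially in $u$. For $t'\le\sigma\le t$ consider
\[
q(\sigma)=\big\langle\,U(\sigma,t)G_t^\dagger\Psi_t,\;Y_a(\sigma-t')_\sigma\,\Psi_\sigma\big\rangle .
\]
At $\sigma=t'$ this is the matrix element that Eq.~\eqref{pull} contributes to $\langle\Psi_t,G_tA_a(t)\Psi_t\rangle$. At $\sigma=t$ it is $\langle GY_a(t-t')\rangle_t$.

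In $q'(\sigma)$, the commutator $i[h,Y_a]$ coming from the propagators cancels against $\partial_uY_a$. What remains is the term $-ig\chi b[\mu,Y_a]$ and the derivative \eqref{c3}. The terms with an explicit $g$ involve only words. The two terms with an explicit $\ve$ gain a further $\ve$ from Eq.~\eqref{small}, with $A$ acting to the right and $A^\dagger$ to the left. Hence
\[
|q(t)-q(t')|\le Cg\,(1+t-t')^l
\]
for some $l$, and this is integrable against $\kappa(t,t')$. Replacing $\kappa$ by $k$ and extending the integral to infinity costs $O(e^{-t})$, since $\|Y_a(u)\|=\|\partial_ah\|$ as matrices. We arrive at
\begin{equation}\label{local}
\langle\Psi_t,G_tA_a(t)\Psi_t\rangle=-i\ve\langle G\Lambda_a\rangle_t+O(\ve g+\ve e^{-t}),
\end{equation}
where
\[
\Lambda_a=\int_0^\infty du\,k(u)Y_a(u)=\partial_az\sum_{m,n}K(\omega_{mn})\,\Pi_m\mu\Pi_n\in\cO .
\]

Substituting Eq.~\eqref{local} into Eq.~\eqref{c3}, we get for every Hermitian $F\in\cO$
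\begin{equation}\label{evol}
\frac{d}{dt}\langle F\rangle_t=\langle i[h,F]\rangle_t+g\langle{\cal K}F\rangle_t+O(g^2+ge^{-t}),
\end{equation}
with
\[
{\cal K}F=\partial_sF+D\Delta F-i\left(\partial_aF\,\Lambda_a-\Lambda_a^\dagger\,\partial_aF\right)-i\chi b_\infty[\mu,F].
\]

\subsection{The resummed evolution}

The slow observables are those commuting with $h$, namely $F=\sum_nf_n(x,s)\Pi_n$ with $f_n$ real. First order perturbation theory gives
\[
\partial_a\Pi_n=-\partial_az\sum_{m\ne n}\frac{\Pi_m\mu\Pi_n+\Pi_n\mu\Pi_m}{\omega_{mn}} .
\]
Differentiating $(F-f_n)\Pi_n=0$ once and twice, we find in the dressed basis, for $m\neq n$,
\begin{gather*}
(\partial_aF)_{nn}=\partial_af_n,\qquad(\partial_sF)_{nn}=\partial_sf_n,\qquad(\partial_aF)_{nm}=\partial_az\,\mu_{nm}\frac{f_m-f_n}{\omega_{mn}},\\
(\Delta F)_{nn}=\Delta f_n+2|\nabla z|^2\sum_{m\ne n}|\mu_{mn}|^2\,\frac{f_m-f_n}{\omega_{mn}^2}.
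\end{gather*}
Also $[\mu,F]_{nn}=0$ and $\mu_{nn}\nabla z=\nabla E_n$. The terms of ${\cal K}F$ containing $\Lambda$ contribute
\[
2\im(\partial_aF\,\Lambda_a)_{nn}=2\im K(0)\,\nabla E_n\cdot\nabla f_n+|\nabla z|^2\sum_{m\ne n}|\mu_{mn}|^2\,\frac{2\im K(\omega_{mn})}{\omega_{mn}}\,(f_m-f_n).
\]
By Eq.~\eqref{ids} these combine into $({\cal K}F)_{nn}=\partial_sf_n+({\cal L}f)_n$, where
\begin{equation}\label{gen}
\begin{split}
({\cal L}f)_n&=D\Delta f_n-M\,\nabla E_n\cdot\nabla f_n+\sum_{m\ne n}\Gamma_{n\to m}\,(f_m-f_n),\\
\Gamma_{n\to m}&=\chi^2|x|^2\,|\mu_{mn}|^2\,\rho_j(\omega_{mn}).
\end{split}
\end{equation}
This is the generator of a Markov process $(x_s,n_s)$. The point $x_s$ diffuses in the potential $E_{n_s}$ with diffusion constant $D$ and mobility $M$, and $n_s$ jumps at the rates $\Gamma$. We start the process at $x_0=0$, with $n_0=n$ having probability $\langle d|\Pi_n(0)|d\rangle$.

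Now fix real $f_n\in\cO$ and a final time $t_1$, and put $s_1=gt_1$. Let $\tilde f$ solve $\partial_s\tilde f+{\cal L}\tilde f=0$ for $s\le s_1$, with $\tilde f=f$ at $s_1$. Then $\tilde f_n(x,s)$ is the expectation of $f_{n_{s_1}}(x_{s_1},s_1)$, given that the process is at $(x,n)$ at time $s$.

We need $\tilde f\in\cO$, uniformly in $s_1\le S$. Note that $|\nabla z|^2\le C(1+|z|)$, while $E_n^{(l)}=O(|z|^{-l-1})$ for $l\ge2$. So all $x$-derivatives of the drift are bounded. The rates and all their $x$-derivatives are bounded too, by Eq.~\eqref{asy} and the decay of $\hat\jmath$. Differentiating the stochastic flow shows that the evolution without jumps is bounded in each norm $\max_{|\alpha|\le l}\sup_x(1+|x|)^{-p}|\partial^\alpha f|$. The jump term is a bounded perturbation in the same norms. The $s$-derivatives are then controlled by the equation itself.

For $F=\sum_n\tilde f_n\Pi_n$, the matrix ${\cal K}F$ has no diagonal part. We remove the rest with the Hermitian corrector
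\[
F^{(1)}=i\sum_{m\ne n}\frac{\Pi_m({\cal K}F)\Pi_n}{\omega_{mn}}\in\cO,\qquad i[h,F^{(1)}]=-{\cal K}F .
\]
Applying Eq.~\eqref{evol} to $F$ and to $F^{(1)}$ gives
\[
\frac d{dt}\langle F+gF^{(1)}\rangle_t=O(g^2+ge^{-t}).
\]
Integrating up to $t_1\le S/g$, we get $\langle F\rangle_{t_1}=\langle F\rangle_0+O(g)$. Finally, $X(0)$ is a centred Gaussian of variance $O(g)$, so $\langle F\rangle_0=\langle d|F(0,0)|d\rangle+O(g)$. This proves our main result.

\medskip\noindent
\emph{Under the assumptions of Section~\ref{setup}, for every $S>0$ and all real $f_n\in\cO$ there is a constant $C$ such that, for $0<g\le1$ and $s=gt\le S$,}
\begin{equation}\label{main}
\boxed{\ \Big|\Big\langle\sum_nf_n\Pi_n\Big\rangle_t-\EE\,f_{n_s}(x_s,s)\Big|\le Cg\ }
\end{equation}
\emph{where the expectation $\EE$ refers to the process generated by Eq.~\eqref{gen}.}
\medskip

The process is independent of the Hadamard state and of $b$. If the detector has been switched off at the final time, the dressed levels coincide with those of $H_0$. The exact probability of finding it in level $m$ is then ${\rm Prob}(n_s=m)+O(g)$.

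We can also describe the detector while it remains coupled. Any observable in $\cO$ with no diagonal part has the form $i[h,G]$, and by Eq.~\eqref{evol} its expectation is $d\langle G\rangle_t/dt+O(g)$. Hence the density matrix of the detector, averaged over a proper time $\tau$, equals the same average of
\begin{equation}\label{varrho}
\varrho(s)=\EE\,\Pi_{n_s}\big(z(x_s,s)\big)
\end{equation}
up to $O(g+1/\tau)$.

\section{Behaviour of the resummed response}\label{cons}

\subsection{Early times and the pointlike limit}

For small $s$ the point $x_s$ is nearly a free Brownian motion, with $\EE|x_s|^2\simeq4Ds$, and $z$ is small. To leading order in $s$, the probability of a transition $n\to m$ across a gap $E$ is therefore
\[
|\mu_{mn}|^2\rho_j(E)\int ds\,\chi^2\,4Ds=g^2|\mu_{mn}|^2\int dt\,\chi^2\,\frac{\rho_j(E)}{2\pi^2}\,t .
\]
For $\hat\jmath=1$ this is exactly the growing term of Eq.~\eqref{closed}, which we derived independently. The secular growth is thus the first term in the expansion of Eq.~\eqref{main}.

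The process has a pointlike limit. As the detector shrinks, $\hat\jmath\to1$ with $|\hat\jmath|\le1$, and the diffusion does not change. The rates stay uniformly bounded, by Eq.~\eqref{asy} and because $\chi^2|x|^2$ and $\rho(\omega_{mn})$ are $O(1+|z|)$. Dominated convergence in the expansion in the number of jumps then gives the process with $\rho$ in place of $\rho_j$. No counterterm is needed.

\subsection{Late times}\label{late}

We now let $s\to\infty$ in the process, taking $\chi=1$ and $\zeta=0$, so that $z=|x|^2/2$. We assume that $H_0$ and $\mu$ have no common proper invariant subspace, which is automatic for two levels. The pairs of levels with $\mu_{mn}\not\equiv0$ then connect all the levels. By analyticity their rates vanish only at isolated values of $z$. So the process is irreducible.

\paragraph{Positive monopole.} With $\beta=2\pi$ we have $M=\beta D$ and $\rho_j(\omega)=e^{-\beta\omega}\rho_j(-\omega)$. Both the diffusion and the jumps are therefore in detailed balance with the measure $e^{-\beta E_n}d^2x$. If $\mu_0>0$, this measure is finite. An irreducible, non-degenerate switching diffusion with an invariant probability converges to it in total variation, by Doob's theorem. Since $d^2x=2\pi\,dz$ for radial functions, we obtain
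\begin{equation}\label{eq}
\lim_{s\to\infty}\varrho(s)=\frac1Z\int_0^\infty dz\;e^{-\beta(H_0+z\mu)},
\end{equation}
where $Z$ normalises the trace. The detector has confined the field, and the secular growth stops.

The state \eqref{eq} does not depend on $g$, so its difference from $e^{-\beta H_0}/{\rm tr}\,e^{-\beta H_0}$ survives as $g\to0$. For two levels the difference is never zero. Indeed, take $H_0\propto\sigma_3$, and choose phases so that the off-diagonal part of $\mu$ is a positive multiple of $\sigma_1$. The $\sigma_1$ component of the integrand is then negative for all $z>0$.

\paragraph{Monopole with a negative eigenvalue.} Suppose $\mu_0<0$, and call a level unstable if $\mu_n<0$. Let ${\cal E}$ be the event that $n_s$ is eventually equal to a fixed unstable level and $|x_s|\to\infty$. We show in three steps that ${\cal E}$ has probability one.

First, $\ln|x|$ is harmonic in the plane, so
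\begin{equation}\label{ito}
d\ln|x_s|=-ME'_{n_s}(z)\,ds+dQ_s,
\end{equation}
where $Q$ is a martingale with $d\langle Q\rangle_s=2D\,ds/|x_s|^2$. Choose $R_0\ge1$ and $c>0$ such that $-ME_n'\ge c$ on the unstable levels for $|x|\ge R_0$. Start on such a level at $|x|\ge eR_0$, and suppress the jumps. By the exponential martingale inequality, with probability at least $1-e^{-c}$ we have $Q_s>-1-c\langle Q\rangle_s/2$ for all $s$. On this event $|x_s|\ge R_0e^{cs/2}$. Since $\Gamma\le C/|x|$, the time integral of the jump rate along such paths is uniformly bounded. Hence the probability of ${\cal E}$ has a positive lower bound for all these starting points.

Second, fix a large $R\ge eR_0$. By irreducibility and compactness, the process moves from $|x|\le R$ to one of those starting points in unit time, with probability bounded below. So ${\cal E}$ has probability at least some $p_0>0$ from every point of
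\[
{\cal C}=\{|x|\le R\}\cup\{\mu_n<0\}.
\]

Third, ${\cal C}$ is reached almost surely. Outside it, the function $V=\ln\ln|x|$ is positive and obeys
\[
{\cal L}V=-\frac D{|x|^2\ln^2|x|}-\frac{ME_n'}{\ln|x|}\le0
\]
for large $R$, by Eq.~\eqref{asy}. Thus $V(x_s)$, stopped on reaching ${\cal C}$, is a positive supermartingale and converges. A path that never reached ${\cal C}$ would remain bounded, which has probability zero for a non-degenerate diffusion.

It follows that ${\cal E}$ has probability at least $p_0$ from every starting point. As ${\cal E}$ is invariant under time shifts, L\'evy's zero-one law makes it certain. On ${\cal E}$ we have $Q_s=o(s)$, and Eq.~\eqref{ito} gives
\begin{equation}\label{run}
\lim_{s\to\infty}\frac{\ln z_s}s=\frac{|\mu_{n_\infty}|}{2\pi}\qquad\text{almost surely},
\end{equation}
where $n_\infty$ is the final level. In physical units, $\Phi^\dagger\Phi$ grows at the exponential rate $g|\mu_{n_\infty}|H^2/2\pi$.

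For the standard detector, $H_0=E\sigma_3/2$ and $\mu=\sigma_1$, only the lower dressed level is unstable. Therefore
\begin{equation}\label{half}
\lim_{s\to\infty}\varrho(s)=\tfrac12(1-\sigma_1).
\end{equation}
The two levels of $H_0$ become equally populated for any gap, although the leading order response \eqref{closed} has the thermal ratio $e^{-2\pi E}$ between excitation and de-excitation.

\section{The case of a nearly massless scalar}\label{light}

Let $m^2+\xi R=\delta(3-\delta)$ with $\delta=\lambda g$, where $\lambda>0$ is fixed and $g$ is small. We take the Bunch-Davies vacuum, keep the definition \eqref{smear}, and set $\zeta=0$. The correlation $W(u)$ is now stationary. Its Fourier transform is $\hat\jmath^{\,2}\rho_\delta$, where~\cite{GP,KB}
\[
\rho_\delta(\omega)=\frac{e^{-\pi\omega}}{4\pi^3}\left|\Gamma\Big(\frac{\delta+i\omega}2\Big)\Gamma\Big(\frac{3-\delta+i\omega}2\Big)\right|^2 .
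\]

To remove the slowly decaying part of $W$, we now take $A_a$ to be the annihilation part of $\dot\Phi_a+\delta\Phi_a$. Then $\kappa(t,t')$ is replaced by $k_\delta(t-t')$, with
\[
k_\delta(u)=(\partial_u+\delta)W(u)=\int\frac{d\omega}{2\pi}\,e^{i\omega u}\,\frac{T_\delta(\omega)}{\delta-i\omega},\qquad T_\delta=(\omega^2+\delta^2)\,\hat\jmath^{\,2}\rho_\delta .
\]
The function $T_\delta$ is analytic for $|\im\omega|<2$, decreases rapidly along the strip, and is smooth in $\delta$ down to $T_0=\omega^2\rho_j$.

For $u\ge0$ we move the contour to $\im\omega=1$. At $\delta=0$ the resulting integral has the same derivative as $k$ and vanishes at infinity, so it equals $k$. Thus $k_\delta(u)=k(u)+O(\delta e^{-u})$. For $u<0$ we move the contour to $\im\omega=-1$, picking up a bounded residue, so $k_\delta$ is uniformly bounded. It follows also that
\[
gW(0)=\frac{\re k_\delta(0)}\lambda=\frac D\lambda+O(g),\qquad \im W(u)=\int_0^udu'\,e^{-\delta(u-u')}\im k_\delta(u')=O(1)\quad(u\ge0).
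\]

These are all the estimates used in Section~\ref{all}. Equations~\eqref{c1} and \eqref{c2} keep their form. The same normal ordering calculation shows that Eq.~\eqref{c3} acquires only the extra term $-g\lambda\,(x\cdot\nabla F)_t$, whose diagonal part is $-g\lambda\,x\cdot\nabla f_n$. Consequently Eq.~\eqref{main} holds with
\begin{equation}
{\cal L}\to{\cal L}-\lambda\,x\cdot\nabla .
\end{equation}
The initial point $x_0$ is now Gaussian, with variance $D/\lambda$ in each component. Given $x_0$, the level $n_0=n$ has probability $\langle d|\Pi_n(z(x_0,0))|d\rangle$.

For $\chi=1$, the extra drift is the same as that produced by $\mu\to\mu+4\pi\lambda$, a shift which changes neither the projectors nor the rates. Section~\ref{late} thus applies with this replacement. If $\mu_0<0$, there is a sharp transition at $4\pi\lambda=|\mu_0|$. To leading order in $g$, and with $H$ restored, it lies at
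\begin{equation}\label{crit}
(m^2+\xi R)_{\rm crit}=\frac{3gH^3|\mu_0|}{4\pi}.
\end{equation}
Below this value the field runs away. Above it,
\[
\lim_{s\to\infty}\varrho(s)=\frac1Z\int_0^\infty dz\;e^{-8\pi^2\lambda z}\,e^{-\beta(H_0+z\mu)} .
\]
This tends to the Gibbons-Hawking state of the free detector as $\lambda\to\infty$.

\section{Discussions}\label{disc}

We have put the leading order response of~\cite{ABL} in the finite closed form \eqref{closed}, and have resummed its secular growth in Eq.~\eqref{main}. The resummation includes the level shifts, the transitions and the reaction on the field, with an error $O(g)$ on the whole time scale $1/g$. At late times the sign of the lowest eigenvalue of the monopole decides between the equilibrium \eqref{eq} and the runaway \eqref{run}. A mass above the value \eqref{crit} removes the instability.

The order of the limits matters. The constant in Eq.~\eqref{main} depends on $S$ and on the size of the detector. Both the late time limit and the pointlike limit are therefore taken after $g\to0$, and we make no claim about $t\to\infty$ at fixed $g$. Coherences between dressed levels are controlled only after a time average. We have not treated level crossings, the late time behaviour in the borderline case $\mu_0=0$, or the $\alpha$-vacua, which are not Hadamard states. The background is fixed and the field is otherwise free, so in a more complete model self interactions or gravity would eventually modify the runaway.

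It would be interesting to extend the method to two detectors in the same static patch. They would drive the same diffusing mode, which may change the leading order picture of their correlations found in~\cite{KSB}.

\end{document}
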